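\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Short proofs for a coercive Landau-de Gennes energy]{Short proofs for a coercive Landau-de Gennes energy and its Oseen-Frank limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Hong replaced the four-constant Landau-de Gennes energy by coercive energies that agree with it on uniaxial tensors, and studied the limit of vanishing elasticity. We give short proofs of their three theorems. Existence and strong convergence of minimizers both come from one lemma on weak convergence in $L^2$. Coercivity under the strong Ericksen condition comes from an explicit polynomial sum of squares, with the best constant. Convergence of critical points comes from testing the system with a double commutator, which removes the bulk term exactly.
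\end{abstract}

\maketitle

\section{Introduction}

The molecules of a nematic liquid crystal have a preferred orientation but no positional order. The Oseen-Frank theory records this orientation by a unit vector field $u$, with energy density
\begin{align*}
W(u,\na u)={}&\frac{k_1}2(\dv u)^2+\frac{k_2}2(u\cdot\curl u)^2+\frac{k_3}2|u\times\curl u|^2\\
&+\frac{k_2+k_4}2\big(\tr(\na u)^2-(\dv u)^2\big).
\end{align*}
The Landau-de Gennes theory uses instead a field $Q$ with values in the space $S_0$ of symmetric traceless $3\times3$ matrices. Its elastic and bulk densities are
\begin{align*}
f_E&=\frac{L_1}2|\na Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}+\frac{L_4}2Q_{lk}\p_lQ_{ij}\p_kQ_{ij},\\
f_B&=-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\big(\tr(Q^2)\big)^2,\qquad a,b,c>0.
\end{align*}
Repeated coordinate indices are summed, and we write $X:Y=\tr(X^TY)$ and $[X,Y]=XY-YX$. The function $\tilde f_B=f_B-\min_{S_0}f_B$ vanishes exactly on
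\[
S_*=\Big\{s\big(u\otimes u-\tfrac13I\big):u\in S^2\Big\},\qquad s=s_+=\frac{b+\sqrt{b^2+24ac}}{4c};
\]
see \cite{MZ}. For every $Q\in S_0$ we set $P=s^{-1}Q+\frac13I$, so that $P=u\otimes u$ on $S_*$.

Throughout, $\Omega\subset\R^3$ is a bounded domain. A \emph{uniaxial field} is an element of $W^{1,2}(\Omega;S_*)$. We fix one such field $Q_0$, and the subscript in $W^{1,2}_{Q_0}$ means that $Q-Q_0\in W^{1,2}_0$.

Majumdar and Zarnescu \cite{MZ} proved that minimizers converge to an Oseen-Frank minimizer when $L_2=L_3=L_4=0$. The $L_4$ term is needed to allow $k_1\ne k_3$, but Ball and Majumdar \cite{BM} showed that it makes the energy unbounded below. Golovaty, Novack and Sternberg \cite{GNS} avoided this by using quartic elastic terms. Feng and Hong \cite{FH} (see also the later version \cite{FH2}) used the identity $Q=\frac3sQ^2-\frac{2s}3I$, valid on $S_*$, to rewrite the $L_4$ term itself. With $\bar\alpha=L_1-|L_3|-\frac{2s}3L_4$, their density is
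\begin{equation}\label{f1}
\begin{split}
f_{E,1}={}&\frac{\bar\alpha}2|\na Q|^2+\frac{|L_3|}4\sum_{i,j,k}\big(\p_jQ_{ik}+\sign(L_3)\p_kQ_{ij}\big)^2\\
&+\frac{L_2}2\sum_i(\p_jQ_{ij})^2+\frac{3L_4}{2s}\sum_n|Q_{kn}\p_kQ|^2 .
\end{split}
\end{equation}
Expanding the squares and using that identity shows that $f_{E,1}=f_E$ on uniaxial fields. Put
\[
E(Q)=\int_\Omega f_{E,1}(Q,\na Q)\,dx,\qquad E_L(Q)=E(Q)+\frac1L\int_\Omega\tilde f_B(Q)\,dx .
\]
Using $\tilde f_B$ in place of $f_B$ changes $E_L$ only by a constant.

The purpose of this paper is to give short proofs of the three theorems of \cite{FH}. We keep their numbering.

\begin{theorem}\label{T1}
Let $L_2\ge0$, $L_4\ge0$ and $\bar\alpha>0$. Then $E_L$ has a minimizer $Q_L$ in $W^{1,2}_{Q_0}(\Omega;S_0)$ for every $L>0$. Every sequence $L\to0$ has a subsequence along which $Q_L$ converges strongly in $W^{1,2}$ to a minimizer $Q_*$ of $E$ in $W^{1,2}_{Q_0}(\Omega;S_*)$. The map $Q_*$ is real analytic outside a relatively closed subset of $\Omega$ of one-dimensional Hausdorff measure zero.
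\end{theorem}

\begin{remark}
The subsequence appears in the proof in \cite{FH} and in the statement in \cite{FH2}. Our proof applies whenever $L_4\ge0$ and the quadratic form $f_{E,1}(0,\cdot)$ is positive definite.
\end{remark}

The scheme of the proof is the energy comparison of \cite{MZ}. The energy $E$ is the square of an $L^2$ norm, so one lemma gives both lower semicontinuity and strong convergence, and no general semicontinuity theorem is needed. The weak convergence step in that lemma is taken from \cite{GNS}. For partial regularity we appeal, as \cite{FH} does, to the theorem of Hardt, Kinderlehrer and Lin \cite{HKL}, after orienting $Q_*$ locally by \cite{BZ}.

To treat $L_4$ of either sign, let $\lambda=L_1-\frac s3L_4$ and
\[
\mu_1=\lambda+L_2+\frac{L_3}2,\quad \mu_2=\lambda-\frac{L_3}2,\quad
\mu_3=\lambda+\frac{L_2+L_3}2+sL_4,\quad \mu_4=\lambda+\frac{L_3}2 .
\]
The strong Ericksen condition of \cite{FH} is
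\begin{equation}\label{Er}
L_1-\frac{|L_3|}2>\frac s3L_4,\quad L_1+\frac{L_2+L_3}2+\frac{2s}3L_4>0,\quad L_1+L_2+\frac{L_3}2>\frac s3L_4 .
\end{equation}
It says precisely that all four $\mu_m$ are positive.

\begin{theorem}\label{T2}
Assume \eqref{Er} and let $\alpha=\min_m\mu_m>0$. On uniaxial fields, $f_E$ equals
\[
f_{E,2}=\frac\alpha2|\na Q|^2+V(Q,\na Q),\qquad V=\sum_{m=1}^4(\mu_m-\alpha)|T_m|^2,
\]
where the $T_m$, given in \eqref{T}, are linear in $\na Q$ and affine in $Q$. In particular, for all $Q\in S_0$,
\[
0\le V\le C(1+|Q|^2)|\na Q|^2,\qquad |V_Q|\le C(1+|Q|)|\na Q|^2 .
\]
No larger $\alpha$ admits such a splitting with $V\ge0$. Under \eqref{Er}, the conclusions of Theorem \ref{T1} hold with $f_{E,2}$ in place of $f_{E,1}$.
\end{theorem}

\begin{remark}
The value of $\alpha$ printed in \cite[Theorem 2]{FH} needs correction. For $L_2=L_3=L_4=0$ it is $2L_1$, which would force $V=-\frac{L_1}2|\na Q|^2$ on uniaxial fields. Theorem \ref{T2} gives the largest value for which that statement is true.
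\end{remark}

The proof in \cite{FH} uses explicit rotations and two partitions of unity. We use the splitting of $\na u$ into four modes, due to Machon and Alexander \cite{MA}. Selinger \cite{Se} used this splitting to diagonalize $W$, and also expressed the modes through $Q$. Expressions like our $T_1,T_2,T_3$ occur in \cite{GNS} and \cite{FH}. The additional ingredient is $T_4$, which captures the fourth mode while remaining affine in $Q$. It yields a quartic density on the whole range \eqref{Er}. The density of \cite{GNS} requires $\min\{k_1,k_2,k_3\}\ge k_2+k_4$, and the corresponding one in \cite{FH2} requires $2k_3>k_2+k_4$.

We turn to critical points. Let $\frac\alpha2|p|^2+V(Q,p)$, $p=(p^1,p^2,p^3)\in S_0^3$, be any density that equals $f_E$ on uniaxial fields, where $V$ is a quadratic form in $p$ with $C^1$ coefficients. Both $f_{E,1}$ and $f_{E,2}$ are examples. The symbols $V_Q$ and $V_{p^k}$ denote gradients taken in $S_0$. For $Q\in S_*$ and $X\in S_0$, let
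\[
\Pi X=PX+XP-2(P:X)P .
\]
In matrix notation, the Euler-Lagrange equation of \cite{FH} for uniaxial fields is
\begin{equation}\label{EL}
\begin{split}
&\alpha\big(-s\Delta Q+2\p_kQ\,\p_kQ-2|\na Q|^2P\big)\\
&\qquad+s\big(-\p_k(\Pi V_{p^k})+(\p_k\Pi)V_{p^k}+\Pi V_Q\big)=0 .
\end{split}
\end{equation}
By Lemma \ref{LEL}, its weak solutions do not depend on the choice of $\alpha$ and $V$.

Following \cite{FH}, fix $R>\max_{S_*}|Q|$ and a smooth function $\eta$ equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Put $\tilde V=\eta(|Q|)V$. The truncated Landau-de Gennes system is
\begin{equation}\label{LdG}
\alpha\Delta Q+\p_k\tilde V_{p^k}-\tilde V_Q=\frac1Lg(Q),
\end{equation}
where $g(Q)=-aQ-b\big(Q^2-\frac13|Q|^2I\big)+c|Q|^2Q$. Weak solutions of either equation are $W^{1,2}$ maps satisfying it against all test functions in $C_0^\infty(\Omega;S_0)$.

\begin{theorem}\label{T3}
Let $Q_L$ be weak solutions of \eqref{LdG}. Suppose that, as $L\to0$, $Q_L\to Q_*$ strongly in $W^{1,2}(\Omega;S_0)$ and $\int_\Omega\tilde f_B(Q_L)\,dx\to0$. Then $Q_*$ is a uniaxial field and a weak solution of \eqref{EL}.
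\end{theorem}

In \cite{FH,FH2} this is proved under the stronger hypothesis $\frac1L\int_\Omega\tilde f_B(Q_L)\,dx\to0$. The argument there needs an $L^\infty$ bound, a Hessian estimate, the nearest point projection onto $S_*$, glued comparison maps and Egorov's theorem. We replace all of this by the fact that $g(Q)$ commutes with $Q$.

This is the matrix form of the cross product device of Chen \cite{Ch}; see also H\'elein \cite{He}. Commutators have been used in the one-constant Landau-de Gennes theory, for instance in \cite{GM,WWZ}. Our point is that the cancellation of the bulk term does not depend on the elastic energy, and that a double commutator produces exactly the test functions needed for \eqref{EL}. We do not address the question, raised in \cite{FH}, of whether weak convergence of $Q_L$ suffices.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4 respectively.

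\section{Proof of Theorem 1 and the limiting equation}

Let $Q$ be a uniaxial field. Differentiating $P^2=P$ gives $\p_kP=(\p_kP)P+P\p_kP$ almost everywhere. At such a point write $P=u\otimes u$, and let $M$ be the matrix with columns $(\p_kP)u$. Then
\begin{equation}\label{jet}
\p_kQ_{ij}=s(M_{ik}u_j+u_iM_{jk}),\qquad u_iM_{ik}=0 .
\end{equation}
If $u$ can be chosen in $W^{1,2}$, then $M=\na u$. Conversely, every pair $(u,M)$ with $M^Tu=0$ arises at $x=0$ from the smooth unit field $(u+Mx)/|u+Mx|$.

In a positively oriented orthonormal basis whose third vector is $u$,
\begin{equation}\label{modes}
M=\begin{pmatrix}\sigma/2&-\tau/2&\beta_1\\ \tau/2&\sigma/2&\beta_2\\0&0&0\end{pmatrix}+D,
\end{equation}
where $D$ is symmetric and traceless and $Du=0$. Here $\sigma=\tr M$, $\tau=\epsilon_{ikl}u_iM_{lk}$ and $\beta=Mu$. For $M=\na u$ these are $\dv u$, $u\cdot\curl u$ and $-u\times\curl u$. Set
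\[
w_1=\tfrac12\sigma^2,\qquad w_2=\tfrac12\tau^2,\qquad w_3=|\beta|^2,\qquad w_4=|D|^2 .
\]

\begin{lemma}\label{Lmodes}
On uniaxial fields,
\begin{equation}\label{diag}
|\na Q|^2=2s^2\sum_mw_m,\qquad f_E=s^2\sum_m\mu_mw_m=W(u,M),
\end{equation}
where the Frank constants are given by
\begin{equation}\label{k}
k_1=s^2(\mu_1+\mu_4),\quad k_2=s^2(\mu_2+\mu_4),\quad k_3=2s^2\mu_3,\quad k_2+k_4=2s^2\mu_4 .
\end{equation}
Moreover, $f_E\ge\frac\alpha2|\na Q|^2$ on all uniaxial fields if and only if $\alpha\le\min_m\mu_m$.
\end{lemma}

\begin{proof}
From \eqref{jet},
\begin{align*}
|\na Q|^2&=2s^2|M|^2,& \p_jQ_{ik}\p_kQ_{ij}&=s^2\big(\tr(M^2)+|\beta|^2\big),\\
\p_jQ_{ij}&=s(\sigma u_i+\beta_i),& Q_{lk}\p_lQ_{ij}\p_kQ_{ij}&=s^3\big(2|\beta|^2-\tfrac23|M|^2\big).
\end{align*}
Since $\beta\perp u$, this gives
\[
s^{-2}f_E=\lambda|M|^2+\tfrac12L_2(\sigma^2+|\beta|^2)+\tfrac12L_3\big(\tr(M^2)+|\beta|^2\big)+sL_4|\beta|^2 .
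\]
By \eqref{modes}, $|M|^2=\sum_mw_m$ and $\tr(M^2)=w_1-w_2+w_4$. Substituting, we get $f_E=s^2\sum_m\mu_mw_m$ and
\[
W=k_1w_1+k_2w_2+\tfrac12k_3w_3+\tfrac12(k_2+k_4)(w_4-w_1-w_2).
\]
These agree under \eqref{k}. The last assertion holds because $M$ can be chosen so that any given $w_m$ is the only nonzero one.
\end{proof}

We prove Theorem \ref{T1} for $E(Q)=\int_\Omega F(Q,\na Q)\,dx$, where $F$ is any density that equals $f_E$ on uniaxial fields and has the form
\begin{equation}\label{F}
F(Q,p)=\frac\alpha2|p|^2+|B(Q)p|^2,\qquad\alpha>0 .
\end{equation}
Here $B(Q)$ is a linear map into a Euclidean space and depends affinely on $Q$. Under the hypotheses of Theorem \ref{T1}, formula \eqref{f1} shows that $f_{E,1}$ has this form. The same is true under those of Remark 1, since a nonnegative quadratic form is a sum of squares.

\begin{lemma}\label{Lcpt}
Let $Q_n\in W^{1,2}_{Q_0}(\Omega;S_0)$ with $\sup_nE(Q_n)<\infty$. Along a subsequence, $Q_n$ converges almost everywhere to some $Q\in W^{1,2}_{Q_0}(\Omega;S_0)$ with $E(Q)\le\liminf E(Q_n)$. If also $E(Q_n)\to E(Q)$, the convergence is strong in $W^{1,2}$.
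\end{lemma}

\begin{proof}
By the theorems of Poincar\'e and Rellich, a subsequence converges to some $Q\in W^{1,2}_{Q_0}(\Omega;S_0)$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. Let
\[
G(Q)=\big(\sqrt{\alpha/2}\,\na Q,\;B(Q)\na Q\big),\qquad\text{so that}\quad E(Q)=\|G(Q)\|_{L^2}^2 .
\]
Since $B(Q_n)\to B(Q)$ in $L^2$ and $\na Q_n\rightharpoonup\na Q$ in $L^2$, we have $G(Q_n)\to G(Q)$ in distributions. As $G(Q_n)$ is bounded in $L^2$, it converges weakly in $L^2$. The norm is weakly lower semicontinuous, and weak convergence together with convergence of norms is strong convergence. This proves both claims.
\end{proof}

The regularity statement uses two published results. Let $U\subset\R^3$ be a ball.
\begin{itemize}
\item[(i)] (Ball and Zarnescu \cite{BZ}.) Every $Q\in W^{1,2}(U;S_*)$ equals $s(u\otimes u-\frac13I)$ for some $u\in W^{1,2}(U;S^2)$.
\item[(ii)] (Hardt, Kinderlehrer and Lin \cite{HKL}.) Let $k_1,k_2,k_3>0$, and let $u$ minimize $\int_UW$ among maps in $W^{1,2}(U;S^2)$ with the same trace. Then $u$ is real analytic outside a relatively closed set of $\mathcal H^1$-measure zero. The value of $k_4$ is irrelevant, because the last term of $W$ is a null Lagrangian.
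\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $E_L\ge E\ge0$ and $E_L(Q_0)=E(Q_0)<\infty$. Lemma \ref{Lcpt} and Fatou's lemma, applied to a minimizing sequence, give a minimizer $Q_L$. For every $Y\in W^{1,2}_{Q_0}(\Omega;S_*)$,
\begin{equation}\label{comp}
E(Q_L)+\frac1L\int_\Omega\tilde f_B(Q_L)\,dx\le E(Y).
\end{equation}
Take $Y=Q_0$ and let $L\to0$ along a sequence. Lemma \ref{Lcpt} gives a subsequential limit $Q_*$. By Fatou's lemma $\tilde f_B(Q_*)=0$ almost everywhere, so $Q_*$ is uniaxial. For every $Y$ as above,
\[
E(Q_*)\le\liminf E(Q_L)\le\limsup E(Q_L)\le E(Y).
\]
Hence $Q_*$ is a minimizer. The choice $Y=Q_*$ gives $E(Q_L)\to E(Q_*)$, so the convergence is strong by Lemma \ref{Lcpt}.

On uniaxial fields $f_E=F\ge\frac\alpha2|\na Q|^2$. By Lemma \ref{Lmodes} all $\mu_m$ are positive, and hence so are $k_1,k_2,k_3$. On a ball $U\Subset\Omega$, write $Q_*=s(u\otimes u-\frac13I)$ by (i). If $v\in W^{1,2}(U;S^2)$ has the same trace as $u$, then $s(v\otimes v-\frac13I)$, extended by $Q_*$ outside $U$, is a competitor for $Q_*$. By \eqref{diag}, $u$ therefore minimizes $\int_UW$, and (ii) applies. Covering $\Omega$ by countably many such balls finishes the proof.
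\end{proof}

The next lemma prepares for Theorem \ref{T3}. For $Q\in S_*$ and $X\in S_0$ we have $PXP=(P:X)P$, and so
\begin{equation}\label{double}
[Q,[Q,X]]=s^2(PX-2PXP+XP)=s^2\,\Pi X .
\end{equation}

\begin{lemma}\label{LEL}
Let $F=\frac\alpha2|p|^2+V$ be as in \eqref{EL}. A uniaxial field $Q$ is a weak solution of \eqref{EL} if and only if
\begin{equation}\label{weak}
\int_\Omega\big(F_{p^k}(Q,\na Q):\p_k(\Pi\varphi)+F_Q(Q,\na Q):\Pi\varphi\big)\,dx=0
\end{equation}
for all $\varphi\in C_0^\infty(\Omega;S_0)$. The integral is the same for all such $F$, and it vanishes when $Q$ minimizes $E$ in $W^{1,2}_{Q_0}(\Omega;S_*)$.
\end{lemma}

\begin{proof}
The map $\Pi$ is self-adjoint on $S_0$, hence so is $\p_k\Pi$. Thus \eqref{weak} is the weak form of
\[
-\p_k(\Pi F_{p^k})+(\p_k\Pi)F_{p^k}+\Pi F_Q=0 .
\]
By \eqref{jet}, $P:\p_kQ=0$ and $\Pi\p_kQ=\p_kQ$. The product rule then gives
\[
(\p_k\Pi)\p_kQ=\frac2s\big(\p_kQ\,\p_kQ-|\na Q|^2P\big).
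\]
Inserting $F_{p^k}=\alpha\p_kQ+V_{p^k}$ and multiplying by $s$, we obtain \eqref{EL}.

The matrix $A=s^{-2}[\varphi,Q]$ is antisymmetric. So $Q_t=e^{tA}Qe^{-tA}$ is a uniaxial field that equals $Q$ outside the support of $\varphi$. By \eqref{double}, $\p_tQ_t=[A,Q]=\Pi\varphi$ at $t=0$. For $|t|\le1$ we have $|\na Q_t|+|\p_t\na Q_t|\le C(1+|\na Q|)$, so we may differentiate under the integral sign. The integral in \eqref{weak} is therefore the derivative at $t=0$ of
\[
\int_\Omega F(Q_t,\na Q_t)\,dx=\int_\Omega f_E(Q_t,\na Q_t)\,dx .
\]
Both remaining claims follow.
\end{proof}

\section{Sums of squares and proof of Theorem 2}

For an arbitrary $S_0$-valued field $Q$, let $d_i=\p_jQ_{ij}$ and
\[
Z_{ijk}=\p_kQ_{ij}-\tfrac32P_{kl}\p_lQ_{ij}-\delta_{ij}(Pd)_k+P_{ij}d_k .
\]
Writing $\sym Z$ for the average of $Z$ over the permutations of its indices, define
\begin{equation}\label{T}
T_1=\frac{Pd}{\sqrt2},\quad T_2=\frac{\epsilon_{ikl}P_{ij}\p_kQ_{lj}}{\sqrt2},\quad T_3=(I-P)d,\quad T_4=\frac{\sqrt3}2\sym Z .
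\end{equation}
Each $T_m$ is linear in $\na Q$ and affine in $Q$.

\begin{lemma}\label{LT}
On uniaxial fields, $|T_m|^2=s^2w_m$ for $m=1,\dots,4$.
\end{lemma}

\begin{proof}
By \eqref{jet}, $d=s(\sigma u+\beta)$ and $P_{ij}\p_kQ_{lj}=su_iM_{lk}$. This settles $m=1,2,3$.

For $\xi\in\R^3$ put $t=u\cdot\xi$ and $y=\beta\cdot\xi$. By \eqref{modes},
\[
\xi\cdot M\xi=yt+\tfrac\sigma2(|\xi|^2-t^2)+\xi\cdot D\xi .
\]
Contracting the four terms of $Z$ in turn, we find
\[
s^{-1}Z_{ijk}\xi_i\xi_j\xi_k=2t\,\xi\cdot M\xi-3yt^2-\sigma t|\xi|^2+t^2(\sigma t+y)=2t\,\xi\cdot D\xi .
\]
A symmetric tensor is determined by its cubic form, so
\[
(\sym Z)_{ijk}=\frac{2s}3\big(D_{ij}u_k+D_{jk}u_i+D_{ki}u_j\big).
\]
Since $Du=0$, the three terms are mutually orthogonal. Hence $|\sym Z|^2=\frac43s^2|D|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{Lmodes} and \ref{LT}, on uniaxial fields
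\[
f_E-\frac\alpha2|\na Q|^2=s^2\sum_m(\mu_m-\alpha)w_m=\sum_m(\mu_m-\alpha)|T_m|^2 .
\]
The bounds on $V$ follow from the form of the $T_m$, and $\alpha$ is optimal by Lemma \ref{Lmodes}. Finally, $f_{E,2}$ has the form \eqref{F}, so the proof of Theorem \ref{T1} applies to it.
\end{proof}

\begin{remark}
By \eqref{k}, the condition $\min\{k_1,k_2,k_3\}\ge k_2+k_4$ means that $\alpha=\mu_4$. In that case $T_4$ drops out. Only the splay, twist and bend squares remain, as in \cite[Corollary 1]{FH}.
\end{remark}

\section{Proof of Theorem 3}

\begin{lemma}\label{Lcomm}
For all $Q,X\in S_0$, the matrix $[Q,[Q,X]]$ belongs to $S_0$ and is orthogonal to $g(Q)$.
\end{lemma}

\begin{proof}
The matrix $A=[Q,X]$ is antisymmetric, so $[Q,A]$ is symmetric and traceless. Since $g(Q)$ commutes with $Q$, we have $g(Q):[Q,A]=\tr\big([g(Q),Q]A\big)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
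Pass to a subsequence along which $(Q_L,\na Q_L)\to(Q_*,\na Q_*)$ almost everywhere and $|\na Q_L|$ is dominated by a fixed $L^2$ function. Fatou's lemma gives $\tilde f_B(Q_*)=0$ almost everywhere, so $Q_*$ is uniaxial.

Let $F=\frac\alpha2|p|^2+\tilde V$. Then $|F_p|\le C|p|$ and $|F_Q|\le C|p|^2$, while $g(Q_L)\in L^1_{\rm loc}$ by Sobolev's inequality. By mollification, \eqref{LdG} can therefore be tested with any bounded, compactly supported map in $W^{1,2}(\Omega;S_0)$.

Fix $\varphi\in C_0^\infty(\Omega;S_0)$ and $\chi\in C_0^\infty(S_0)$ with $\chi=1$ on $S_*$. Set
\[
\Phi(x,Q)=\chi(Q)\,[Q,[Q,\varphi(x)]],
\]
and test \eqref{LdG} with $\Phi(x,Q_L(x))$. By Lemma \ref{Lcomm} the term containing $1/L$ vanishes pointwise. What remains is
\[
\int_\Omega h(x,Q_L,\na Q_L)\,dx=0,\qquad h(x,Q,p)=F_{p^k}:\big(\Phi_{x_k}+D_Q\Phi\,p^k\big)+F_Q:\Phi .
\]
The function $h$ is continuous, independent of $L$, and satisfies $|h|\le C(1+|p|^2)$. Dominated convergence gives
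\[
\int_\Omega h(x,Q_*,\na Q_*)\,dx=0 .
\]
By \eqref{double}, $\Phi(x,Q_*)=s^2\Pi\varphi$, and $\tilde V=V$ near $S_*$. So the last identity is \eqref{weak} for $Q_*$, and Lemma \ref{LEL} completes the proof.
\end{proof}

\begin{remark}
The cut-off $\chi$ can be supported in any neighbourhood of $S_*$. Hence the coefficients of $V$ need only be $C^1$ near $S_*$, provided that $\tilde V_p(Q_L,\na Q_L)\in L^2$ and $\tilde V_Q(Q_L,\na Q_L)\in L^1$. This covers densities built from $|Q|$ and $Q/|Q|$, such as the one in \cite[Section 3]{FH}. Uniformly bounded solutions of the untruncated system, considered in \cite{FH2}, are covered by taking $R$ large.
\end{remark}

\end{document}
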